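# A short proof of Kokarev's conformal Berger inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokarev bounded all Laplace eigenvalues in a conformal class in terms of the volume, the injectivity radius and an upper sectional curvature bound of one metric in the class. We give a one-page proof that uses no decomposition theorem for metric measure spaces. It is, in particular, a one-page proof of Korevaar's conformal eigenvalue bound. One further paragraph improves the factor $V^{1+2/m}$ in Kokarev's inequality, where $V$ is the normalised volume, to $V^{2/m}\log^2(2+V)$.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m$ with sectional curvatures at most $\delta$, where $\delta\ge0$. Put

$$
\operatorname{rad}(g)=\min\Big\{\operatorname{inj}(g),\frac{\pi}{2\sqrt\delta}\Big\},\qquad V=\frac{\operatorname{Vol}_g(M)}{\operatorname{rad}(g)^m},
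$$

with $\operatorname{rad}(g)=\operatorname{inj}(g)$ if $\delta=0$. Laplace eigenvalues are numbered $0=\lambda_0<\lambda_1\le\cdots$, and $\omega_m$ is the volume of the unit ball in $\mathbb R^m$.

**Theorem 1** (Kokarev [Kok, Theorem 1.1]). *For every metric $\tilde g$ conformal to $g$ and every $k\ge1$,*

$$
\lambda_k(\tilde g)\operatorname{Vol}_{\tilde g}(M)^{2/m}\le C(m)\,V^{1+2/m}\,k^{2/m}.
$$

*In particular, $\lambda_k(g)\le C(m)\operatorname{Vol}_g(M)\operatorname{rad}(g)^{-m-2}k^{2/m}$.*

### Previous work

Berger [Be] and Croke [Cr] bounded $\lambda_1(g)$ in terms of the volume and the injectivity or convexity radius. Colbois and Girouard [CG] later refined these bounds for a fixed metric. Korevaar [Kor] proved the conformal bound of order $k^{2/m}$, with a constant depending on the conformal class. Grigor'yan and Yau [GY], and Grigor'yan, Netrusov and Yau [GNY], developed his method into a decomposition theorem. It produces $k$ annuli, each carrying a share of order $1/k$ of a given measure, whose doubles are disjoint.

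Kokarev's proof combines the proof of that theorem, a sharpened form of a second decomposition due to Colbois and Maerten [CM], and Hassannezhad's dichotomy between the two [Ha]. The constants are tracked through all three, and test functions are then built in two separate cases.

One can shorten that route by noting that the covering bound (2) below holds at all scales, but the annuli theorem is still needed. I know of no earlier proof of Theorem 1 that avoids it. It remains the standard tool for bounds of Korevaar type; see the recent papers [CPV, Yu].

### What is new

**The proof of Theorem 1.** Section 2 contains the entire proof, with $C(m)=216\cdot52^m/\omega_m$. Beyond calculus for Lipschitz functions, it uses only Günther's volume comparison and the min–max principle.

Earlier proofs use annuli because an annulus has only one hole, so that each cut-off function has bounded conformal energy. The hard part is to find enough disjoint annuli. We instead take balls greedily and cut all earlier balls out of each new one. A test function may then have many holes and large energy. However, the test functions live on disjoint sets, so each hole is paid for only once in the *sum* of the energies. A bound on that sum is enough.

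**A stronger inequality.** Changing the greedy step gives the following result, which appears to be new.

**Theorem 2.** *Under the same hypotheses,*

$$
\lambda_k(\tilde g)\operatorname{Vol}_{\tilde g}(M)^{2/m}\le C'(m)\,V^{2/m}\log^2(2+V)\,k^{2/m}.
$$

Section 3 proves this and shows that the dependence on $V$ is optimal for $m=2$, $k=1$. Section 4 derives Kokarev's results on minimal submanifolds. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

If $m=1$, then $V\ge2$ and $\lambda_k(\tilde g)\operatorname{Vol}_{\tilde g}(M)^2\le4\pi^2k^2$, so both theorems hold. Let $m\ge2$.

Scale $g$ so that $\operatorname{rad}(g)=1$, and scale $\tilde g$ so that its volume measure $\mu$ has total mass $1$. Distances $d$ and open balls $B(x,r)$ refer to $g$. Fix $k\ge1$ and put $q=2k+1$.

### Step 1. Volumes of balls

Let $\operatorname{sn}t=\sin(\sqrt\delta\,t)/\sqrt\delta$, or $\operatorname{sn}t=t$ if $\delta=0$. Since $\sqrt\delta\le\pi/2$, we have $t/2\le\operatorname{sn}t\le t$ on $[0,1]$.

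Let $J(t,\xi)\,dt\,d\xi$ be the volume element of $g$ in polar coordinates about $x$. Günther's theorem [Ch, Theorem III.4.1] says that $J(t,\xi)/\operatorname{sn}^{m-1}t$ is non-decreasing for $0<t<1$, with limit $1$ at $t=0$. Hence

$$
(rt/2)^{m-1}\le J(rt,\xi)\le(2r)^{m-1}J(t,\xi)\qquad(0<r\le1,\ 0<t<1).
$$

Multiply by $r$ and integrate in $t$ and $\xi$. With $a=2^{-m}\omega_m$ and $A=2^mV$, this gives

$$
a\min(r,1)^m\le\operatorname{Vol}_gB(x,r)\le A\min(r,1)^m \tag{1}
$$

for $r\le1$. The same holds for $r>1$, because then $B(x,1)\subset B(x,r)\subset M$.

The balls of radius $r/4$ about the points of an $r/2$-separated subset of $B(x,3r)$ are disjoint and lie in $B(x,13r/4)$. By (1), such a subset has at most $N:=13^mA/a$ points. Taking a maximal one, we find that for every $r>0$,

$$
\text{every ball of radius }3r\text{ is covered by at most }N\text{ balls of radius }r/2. \tag{2}
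$$

### Step 2. Test functions

**Lemma.** *Let $\varepsilon>0$, and let $f_1,\dots,f_q$ be Lipschitz functions such that each set*

$$
S_i=\{f_i\ge1\}\cap\bigcap_{j<i}\{f_j\le-1\}
$$

*has $\mu(S_i)\ge\varepsilon$. Then*

$$
\lambda_k(\tilde g)\le\frac{2}{q\varepsilon}\Big(\int_M\max_j|df_j|_g^m\,d\operatorname{Vol}_g\Big)^{2/m}.
$$

*Proof.* Put

$$
u_i=\max\big\{0,\ \min\{f_i,-f_1,\dots,-f_{i-1}\}\big\}.
$$

Then $u_i\ge1$ on $S_i$, so $\int u_i^2\,d\mu\ge\varepsilon$. If $j<i$, then $u_j>0$ forces $f_j>0$, while $u_i>0$ forces $f_j<0$. So the sets $\{u_i>0\}$ are disjoint.

Two Lipschitz functions have the same differential almost everywhere on the set where they agree. Therefore, at almost every point, at most one $du_i$ is non-zero, and that one equals $\pm df_j$ for some $j$. Thus the $u_i$ are orthogonal both in $L^2(\mu)$ and for the Dirichlet form, and

$$
\sum_{i=1}^q\int_M|du_i|_{\tilde g}^2\,d\mu\le E:=\int_M\max_j|df_j|_{\tilde g}^2\,d\mu .
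$$

At most $k$ of the $2k+1$ summands exceed $E/(k+1)$. Applying the min–max principle to $k+1$ of the remaining functions gives

$$
\lambda_k(\tilde g)\le\frac{E}{(k+1)\varepsilon}\le\frac{2E}{q\varepsilon}.
$$

Finally, $E\le\big(\int\max_j|df_j|_{\tilde g}^m\,d\mu\big)^{2/m}$ by Hölder's inequality, and $|df|_{\tilde g}^m\,d\mu=|df|_g^m\,d\operatorname{Vol}_g$ because the metrics are conformal. ∎

### Step 3. Greedy choice of balls

Let $\varepsilon=1/(qN)$. We choose balls $B_i=B(x_i,r_i)$, $i=1,\dots,q$, such that

$$
\mu(B_i\cap M_i)\ge\varepsilon\qquad\text{and}\qquad\mu(3B_i\cap M_i)\le1/q, \tag{3}
$$

where $3B_i=B(x_i,3r_i)$ and $M_i=M\setminus\bigcup_{j<i}3B_j$.

Suppose that $B_1,\dots,B_{i-1}$ have been chosen. Then $\mu(M_i)\ge1-(i-1)/q\ge\varepsilon$. So the first inequality in (3) holds for all sufficiently large balls. It fails for all sufficiently small balls, since $\mu$ has bounded density with respect to $\operatorname{Vol}_g$.

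Among the balls that satisfy it and have radius in $\{2^s:s\in\mathbb Z\}$, let $B_i$ be one of least radius. Every ball of radius $r_i/2$ then meets $M_i$ in measure less than $\varepsilon$. By (2), $\mu(3B_i\cap M_i)\le N\varepsilon=1/q$. This proves (3).

Now put

$$
f_i=\max\{2-d(x_i,\cdot)/r_i,\ -1\}.
$$

We have $f_i\ge1$ on $B_i$ and $f_i=-1$ outside $3B_i$, so $S_i\supset B_i\cap M_i$. By (1),

$$
\int_M|df_i|_g^m\,d\operatorname{Vol}_g\le r_i^{-m}\operatorname{Vol}_g(3B_i)\le3^mA .
$$

Apply the Lemma, bounding the maximum by the sum:

$$
\lambda_k(\tilde g)\le2N(3^mAq)^{2/m}=18\,N\,(Aq)^{2/m}. \tag{4}
$$

Since $N=52^mV/\omega_m$, $A=2^mV$ and $q\le3k$, the right side is at most

$$
216\cdot52^m\,\omega_m^{-1}\,V^{1+2/m}k^{2/m}.
$$

This is the first assertion of Theorem 1. The second is the case $\tilde g=g$. ∎

## 3. Proof of Theorem 2

The factor $N$ in (4) arises because each greedy step keeps mass $\varepsilon$ but may discard mass $N\varepsilon$. We reduce the discarded mass to $4\varepsilon$ by using a cut-off that is steeper by a factor of order $\log N$.

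The use of optimal unions of equal balls comes from [CM]; see also [Kok, §3.2]. The choice among $\log N$ radii is the ball-growing device from graph partitioning [LR]. For a fixed metric, related partitions are used to bound eigenvalues in [LM].

Keep the notation of Steps 1 and 2. Put $L=\lceil\log_2N\rceil$ and $\varepsilon=1/(4q)$. We construct $f_1,\dots,f_q$ inductively, so that $M_i=\bigcap_{j<i}\{f_j\le-1\}$ satisfies $\mu(M_i)\ge1-(i-1)/q$.

Let $\sigma$ be the restriction of $\mu$ to $M_i$. As in Step 3, choose a ball $B(x,r)$ of $\sigma$-mass at least $\varepsilon$ such that all balls of radius $r/2$ have $\sigma$-mass less than $\varepsilon$. By (2), applied with $r/2$ in place of $r$, we can cover $B(x,r)$ by at most $N$ balls of radius $r/4$, each of which meets it. Let $Z$ be the set of their centres.

For $Y\subset Z$ write $Y^t=\bigcup_{y\in Y}B(y,t)$, and define

$$
\ell(t)=\min\{|Y|:\ Y\subset Z,\ \sigma(Y^t)\ge\varepsilon\},\qquad r/4\le t\le r/2 .
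$$

Then $2\le\ell(t)\le2^L$. Divide $[r/4,r/2]$ into $L$ intervals of length $\eta=r/(4L)$. On one of them, say $[t,t+\eta]$, we must have $\ell(t)\le2\ell(t+\eta)$.

Let $Y$ attain the minimum $\ell(t)$. Since $|Y|\le2\ell(t+\eta)\le4(\ell(t+\eta)-1)$, the set $Y$ is a union of four sets, each with fewer than $\ell(t+\eta)$ points. Therefore

$$
\sigma(Y^t)\ge\varepsilon,\qquad\sigma(Y^{t+\eta})<4\varepsilon=1/q .
$$

Put

$$
f_i=\max\{1-2(d(Y,\cdot)-t)/\eta,\ -1\}.
$$

This function is at least $1$ on $Y^t$ and equals $-1$ outside $Y^{t+\eta}$. So $\mu(S_i)\ge\varepsilon$ and $\mu(M_{i+1})\ge1-i/q$, which completes the induction. As $Y^{t+\eta}\subset B(x,2r)$, we also have

$$
|df_i|_g\le\frac{8L}{r}\,\mathbf 1_{B(x,2r)}\quad\text{almost everywhere.} \tag{5}
$$

By (1), $\int|df_i|_g^m\,d\operatorname{Vol}_g\le(16L)^mA$. The Lemma now gives

$$
\lambda_k(\tilde g)\le8(16L)^2(Aq)^{2/m}\le2^{15}L^2\,V^{2/m}k^{2/m}.
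$$

Since $L=\lceil\log_2(52^mV/\omega_m)\rceil$, Theorem 2 follows. ∎

**Sharpness.** There is a constant $c>0$ and a sequence of closed hyperbolic surfaces with

$$
\operatorname{Area}\to\infty,\qquad\operatorname{inj}\ge c\log\operatorname{Area},\qquad\lambda_1\ge3/16.
$$

One may take the congruence covers of Buser and Sarnak [BS]. The eigenvalue bound is Selberg's theorem combined with the Jacquet–Langlands correspondence.

Take $\delta=0$ and $\tilde g=g$. Then $V\to\infty$, because $\operatorname{Area}\ge2\pi(\cosh(\operatorname{inj})-1)$. For all sufficiently large members of the sequence,

$$
\lambda_1\operatorname{Area}=\lambda_1\operatorname{inj}^2\,V\ge\tfrac3{16}c^2\,V\log^2V .
$$

So for $m=2$ and $k=1$, the dependence on $V$ in Theorem 2 is optimal up to a constant.

## 4. Minimal submanifolds

The same arguments prove the other theorems of [Kok]. Keep the normalisation $\operatorname{rad}(g)=1$. Let $\iota:\Sigma\to M$ be a closed minimal immersion of dimension $n\ge2$, and let $h$ be conformal to the induced metric. Put

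$$
V_\Sigma=\operatorname{Vol}_g(\Sigma),\qquad\bar\lambda_k=\lambda_k(\Sigma,h)\operatorname{Vol}_h(\Sigma)^{2/n}.
$$

Equip $\Sigma$ with the pseudo-distance $d(x,y)=d_M(\iota x,\iota y)$. It satisfies the triangle inequality, and each $d(x,\cdot)$ is $1$-Lipschitz on $\Sigma$. To repeat Sections 2 and 3 on $\Sigma$, we therefore only need (1). This follows from the monotonicity formula of Anderson [An] and Kokarev [Kok], whose proof we include.

Let $\rho$ be the distance in $M$ from $\iota x$, and let $v(r)$ be the volume of $\{\rho<r\}$ in $\Sigma$. By Hessian comparison, the field $X=\operatorname{sn}(\rho)\nabla\rho$ satisfies $\nabla X\ge\operatorname{sn}'(\rho)\,g$ on $\{\rho<1\}$. Also, $\operatorname{sn}'$ is non-increasing on $[0,1]$. Minimality, the divergence theorem and the coarea formula give

$$
n\operatorname{sn}'(r)\,v(r)\le\int_{\{\rho<r\}}\operatorname{div}_\Sigma X\le\operatorname{sn}(r)\operatorname{Area}\{\rho=r\}\le\operatorname{sn}(r)\,v'(r)
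$$

for almost every $r<1$. Since $v$ is monotone, $v/\operatorname{sn}^n$ is non-decreasing on $(0,1)$. Its limit at $0$ is at least $\omega_n$. Hence (1) holds on $\Sigma$, with $n$ and $V_\Sigma$ in place of $m$ and $V$. This has four consequences.

**(a)** Sections 2 and 3 give

$$
\bar\lambda_k\le C(n)V_\Sigma^{1+2/n}k^{2/n}\qquad\text{and}\qquad\bar\lambda_k\le C'(n)V_\Sigma^{2/n}\log^2(2+V_\Sigma)\,k^{2/n}.
$$

The first inequality is [Kok, Theorem 1.2], and the second improves it.

**(b)** Separated subsets of $\Sigma$ map injectively to separated subsets of $M$. So (2) also holds on $\Sigma$ with the ambient value $N=52^mV/\omega_m$. Then (4) gives $\bar\lambda_k\le C(m)\,V\,V_\Sigma^{2/n}k^{2/n}$, which is [Kok, Theorem 1.4].

**(c)** Suppose also that $\operatorname{Ric}_M\ge-(m-1)\kappa$ with $\kappa\ge0$, and let $C$ denote constants depending only on $m$. Counting separated sets in $M$ by the Bishop–Gromov inequality, we may take $|Z|\le Ce^{C\sqrt\kappa\,r}$ in Section 3. So at each step we may take $L\le C(1+\sqrt\kappa\,r)$, and (5) becomes

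$$
|df_i|_g\le C\big(\sqrt\kappa+r^{-1}\mathbf 1_{B(x,2r)}\big).
$$

The Lemma involves only the maximum of the $|df_i|_g$, so the term $\sqrt\kappa$ is counted once. We obtain $\bar\lambda_k\le C(\kappa+k^{2/n})V_\Sigma^{2/n}$, which is [Kok, Theorem 1.5].

**(d)** Suppose instead that $\Sigma$ is a properly immersed minimal submanifold of a Cartan–Hadamard manifold, with finite density at infinity $\theta=\lim_{r\to\infty}v(r)/(\omega_nr^n)$. The same computation gives $\omega_nr^n\le v(r)\le\theta\omega_nr^n$ for all $r>0$. So we may take $A=\theta\omega_n$ and $N=13^n\theta$. Let $\mu$ be the normalised $h$-volume on a precompact domain $\Omega\subset\Sigma$, and apply the Lemma on $\Omega$. Then (4) gives, for the Neumann eigenvalues,

$$
\lambda_k(\Omega,h)\operatorname{Vol}_h(\Omega)^{2/n}\le18\cdot13^n(3\omega_n)^{2/n}\,\theta^{1+2/n}k^{2/n}.
$$

This is [Kok, Theorem 1.3].
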